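# Equivariant resolution of singularities by Euclid's algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Abramovich–Wang theorem on equivariant resolution of singularities in characteristic zero. The basic operation is to blow up the intersection of two invariant Cartier divisors, and smoothness is checked by counting generators of a maximal ideal. The proof uses no toric geometry and assumes no resolution theorem. Apart from basic algebraic geometry, its only input is Abhyankar's lemma.

## Introduction

Let $k$ be an algebraically closed field of characteristic $0$. Varieties over $k$ are integral, their points are closed points, and preimages of closed sets carry the reduced structure. A *modification* is a proper birational morphism. A divisor with an action of a finite group $G$ is *$G$-strict* if, for each irreducible component $E$, the union $\bigcup_{g\in G}gE$ is normal.

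**Theorem** ([AW, Theorem 0.1]). *Let $X$ be a projective variety, $Z\subsetneq X$ a closed subset, and $G$ a finite group of automorphisms of $X$ preserving $Z$. There is a $G$-equivariant modification $\varphi:X_1\to X$ such that $X_1$ is nonsingular and projective and $\varphi^{-1}(Z)$ is a $G$-strict divisor with normal crossings.*

**Known proofs.** The theorem follows from the canonical versions of Hironaka's theorem [Hi] due to Villamayor [Vi] and Bierstone–Milman [BM], which were simplified by Włodarczyk [Wł] and Kollár [Ko]. Weighted blow-ups give shorter algorithms [ATW, Mc, Br], but they produce a stack, and a further step such as [Ber] is needed to obtain a nonsingular variety. These methods prove stronger statements than the one above.

The most elementary route I know is that of Abramovich and Wang. They resolve $X/G$ and normalize the result in $k(X)$. They then resolve the resulting toroidal embedding, using the theory of [KKMS], a barycentric subdivision and an invariant order function. The resolution of $X/G$ can be taken from Abramovich–de Jong [AdJ] or from Bogomolov–Pantev [BP], whose proof was simplified by Paranjape [Pa]. These proofs also rest on [KKMS].

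**What is new.** The new result is Proposition 3. It says that Euclid's algorithm, run on a list of Cartier divisors satisfying a numerical condition, resolves the singular variety that carries them. Its proof needs no toric local models, cone complexes, subdivisions or gluing. Projectivity, equivariance and $G$-strictness are automatic.

Sections 1–4 deduce the theorem from the case $G=1$, which [AW] assumes. They replace both the equivariant toroidal theory of [AW] and everything that paper takes from [KKMS]. Section 5 proves the case $G=1$ with the same proposition, which there also replaces the stable pointed curves used in [BP].

**Ideas taken from elsewhere.** Lemma 1 is a version, for arbitrary Cartier divisors, of a known principalization algorithm [DP, Go, Ha]. The numerical condition in Section 2 is modelled on Kato's logarithmic regularity [Ka]; see [Th] for the non-normal case. Making the exponents in binomial relations have a single sign is an idea from embedded resolution of toric varieties [GT]. The reduction in Section 4 is that of [AW] and goes back to Jung. Section 5 follows the plan of [BP], including its use of Belyi's trick [Bel]. All that we need from these sources is proved below.

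We use the standard charts of a blow-up in the following form.

> $(*)$ Let $q$ lie over $p$ in the blow-up of a product $I_1\cdots I_l$ of nonzero ideals. Choose generators of each $I_j$ at $p$. Then one of them, say $g_j$, generates $I_j\mathcal O_q$, and $\mathcal O_q$ is a localization of $\mathcal O_p[I_1/g_1,\dots,I_l/g_l]$.

## 1. Euclid's algorithm for divisors

A *list* on a variety $W$ is a finite sequence $A_1,\dots,A_r$ of effective Cartier divisors. Its members may be zero or nonreduced, and they may share components. Its *support* is their union.

The list is *snc at $p$* if $\mathcal O_p$ is regular and the local equations of the members through $p$ form part of a regular system of parameters. This is an open condition on $p$. The list is *snc* if the condition holds everywhere. In that case $W$ and all members are nonsingular.

For $i\ne j$, the *move* at $A_i,A_j$ is the blow-up $\sigma:W'\to W$ of the ideal $\mathcal O(-A_i)+\mathcal O(-A_j)$. Write $\mathcal O(-E)$ for the inverse image of this ideal. We give $W'$ the list
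$$E,\qquad A_i'=\sigma^*A_i-E,\qquad A_j'=\sigma^*A_j-E,\qquad A_l'=\sigma^*A_l\quad(l\neq i,j).$$
Let $q\in W'$ lie over $p$, and let $a_l$ be a local equation of $A_l$ at $p$. After exchanging $i$ and $j$ if necessary,
$$\mathcal O_q\text{ is a localization of }\mathcal O_p[a_j/a_i],\quad\text{and } E,\ A_i',\ A_j'\text{ have equations } a_i,\ 1,\ a_j/a_i. \tag{1}$$
In particular, $A_i'$ and $A_j'$ are disjoint. Moves have three further properties.

* They preserve projectivity, and the new support is the preimage of the old one.
* If a group acts on $W$ and preserves each member, then the action lifts to $W'$ and preserves each new member.
* If the list is snc at $p$, then the new list is snc at $q$. Indeed, if $p\in A_i\cap A_j$, replace the parameter $a_j$ by $a_j/a_i-c$, where $c$ is the value of $a_j/a_i$ at $q$. Otherwise nothing changes near $p$.

A *weighting* is a vector $m\in\mathbb Z^r$, thought of as the formal sum $\sum m_lA_l$. Under a move we give $A_l'$ the weight $m_l$ and $E$ the weight $m_i+m_j$. The new sum is then the pullback of the old one.

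A *conflict* is a pair of members that meet and have nonzero weights of opposite signs. A weighting is *separated* if it has no conflicts.

**Lemma 1.** *Given finitely many weightings, there is a finite sequence of moves after which all of them are separated.*

*Proof.* Define the *size* of a conflict between $A_h$ and $A_l$ to be $|m_h|+|m_l|$. Consider a move at $A_i,A_j$. A conflict between $A_h'$ and $A_l'$ comes from one of the same size between $A_h$ and $A_l$.

Suppose that $E$ conflicts with $A_l'$. Choose $h\in\{i,j\}$ such that $m_h$ has the sign of $m_i+m_j$. Since $E$ maps into $A_h$, the members $A_h$ and $A_l$ were already in conflict. It follows that a separated weighting stays separated under every move, so we may treat the weightings one at a time.

Now make the move at a conflict $A_i,A_j$ of largest size. This conflict disappears. Since $m_i$ and $m_j$ have opposite signs, we have $|m_i+m_j|<|m_h|$ in the preceding paragraph. Thus every conflict involving $E$ is strictly smaller than some old conflict. The number of conflicts of the largest size drops and no larger conflict appears, so the process terminates. ∎

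## 2. When the algorithm resolves singularities

On the cuspidal curve with coordinates $(t^2,t^3)$, moves change the equations of the two coordinate divisors as follows:
$$(t^2,t^3)\to(t^2,t)\to(t,t)\to(t,1).$$
This resolves the curve. We now give a general condition under which the same thing happens.

Let $(R,\mathfrak m)$ be the local ring of a point on an $n$-dimensional variety with function field $L$. Let $\Gamma$ be a group with $R^*\subset\Gamma\subset L^*$ such that $\Gamma/R^*$ is finitely generated, of rank $\rho$.

**Definition.** The pair $(R,\Gamma)$ is *good* if $\mathfrak m$ is generated by $\Gamma\cap\mathfrak m$ together with at most $n-\rho$ further elements.

Given a list, let $\Gamma_p$ be the group generated by $\mathcal O_p^*$ and the local equations of the members at $p$. The list is *good* if $(\mathcal O_p,\Gamma_p)$ is good for every $p$. For example, an snc list is good.

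**Lemma 2.** *Let $(R,\Gamma)$ be good and let $b_1,\dots,b_r\in\Gamma$. Let $(R',\mathfrak m')$ be the localization of $R[b_1,\dots,b_r]$ at a maximal ideal containing $\mathfrak m$. Number the $b_j$ so that $b_1,\dots,b_s\in\mathfrak m'$ and the others are units of $R'$. Let $e$ be the rank of the subgroup of $\Gamma/R^*$ generated by $b_{s+1},\dots,b_r$. Then:*

*(a) $\mathfrak m'$ is generated by $\Gamma\cap\mathfrak m$, the elements $b_1,\dots,b_s$, and at most $n-\rho+e$ further elements;*

*(b) the pair $(R',\Gamma R'^*)$ is good.*

*Proof.* The local ring $\bar R=R'/(\mathfrak m,b_1,\dots,b_s)$ has residue field $k$. For $j>s$, write the image of $b_j$ in $\bar R$ as $\beta_j(1+\varepsilon_j)$, with $\beta_j\in k^*$ and $\varepsilon_j$ in the maximal ideal $\bar{\mathfrak m}$. These $r-s$ elements $\varepsilon_j$ generate $\bar{\mathfrak m}$.

Suppose that $\prod_{j>s}b_j^{c_j}\in R^*$, with $c_j\in\mathbb Z$. The map $R\to\bar R$ factors through $k$, so this product is constant in $\bar R$. Hence $\prod(1+\varepsilon_j)^{c_j}=1$, and therefore
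$$\sum_{j>s}c_j\varepsilon_j\in\bar{\mathfrak m}^2 .$$
Such vectors $(c_j)$ form a lattice of rank $r-s-e$. In characteristic $0$ they give $r-s-e$ linear relations that are independent over $k$. So $\dim_k\bar{\mathfrak m}/\bar{\mathfrak m}^2\le e$, and $\bar{\mathfrak m}$ is generated by $e$ elements, by Nakayama's lemma. Since $(R,\Gamma)$ is good, (a) follows.

The group $\Gamma R'^*/R'^*$ is a quotient of $\Gamma/R^*$ in which $b_{s+1},\dots,b_r$ become trivial. Its rank is thus at most $\rho-e$, so (a) implies (b). ∎

**Proposition 3.** *A good list on a projective variety $W$ becomes snc after finitely many suitable moves.*

*Proof.* Fix $p\in W$. Let $(R,\mathfrak m)$ be its local ring, let $a_1,\dots,a_r$ be local equations of the members, and put $\Gamma=\Gamma_p$. Write $a^m=\prod a_l^{m_l}$, and let
$$\Lambda=\{m\in\mathbb Z^r: a^m\in R^*\},\qquad\text{so that}\qquad \Gamma/R^*=\mathbb Z^r/\Lambda .$$
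Choose a finite set $M_p$ of weightings consisting of

(i) a basis of $\Lambda$, and

(ii) weightings $m$ whose monomials $a^m$ lie in $\mathfrak m$ and generate the same ideal as $\Gamma\cap\mathfrak m$.

*Claim. If a sequence of moves separates every weighting in $M_p$, then the resulting list is snc at every point $q$ over $p$.*

Follow the images of $q$ through the sequence. At each stage we keep track of $r$ members, which include all members through the current point. We start with $A_1,\dots,A_r$. A move whose centre misses the current point changes nothing there. Otherwise both members involved are among those tracked, and in the chart (1) we replace them by $E$ and $A_j'$. Their equations and weights change by
$$(a_i,a_j)\mapsto(a_i,\ a_j/a_i),\qquad (m_i,m_j)\mapsto(m_i+m_j,\ m_j).$$
At the end, the tracked members have equations $b_1,\dots,b_r\in\Gamma$, and $\mathcal O_q$ is a localization of $R[b_1,\dots,b_r]$. If $m'$ denotes the vector of their weights, then
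$$a^m=b^{m'},$$
and $m\mapsto m'$ is an automorphism of $\mathbb Z^r$.

Let $b_1,\dots,b_s$ be the equations that vanish at $q$. The corresponding members all meet at $q$. So for $m\in M_p$, the weights $m_1',\dots,m_s'$ are either all $\ge0$ or all $\le 0$.

For $m$ of type (ii), the element $b^{m'}$ vanishes at $q$. These weights are therefore $\geq 0$ and not all zero. Thus
$$\Gamma\cap\mathfrak m\subset(b_1,\dots,b_s)\mathcal O_q .$$

For $m$ of type (i), the element $b^{m'}$ is a unit, so $m_1'=\dots=m_s'=0$. Thus the image $\Lambda'$ of $\Lambda$ lies in $0\oplus\mathbb Z^{r-s}$, and
$$\Gamma/R^*\cong\mathbb Z^s\oplus(\mathbb Z^{r-s}/\Lambda').$$
In the notation of Lemma 2, this says that $\rho=s+e$.

By Lemma 2(a), the maximal ideal of $\mathcal O_q$ is generated by $b_1,\dots,b_s$ and at most $n-s$ further elements. Since $\dim\mathcal O_q=n$, the ring is regular and these elements form a regular system of parameters. This proves the claim.

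After any sequence of moves, let $T\subset W$ be the image of the locus where the list is not snc. It is closed, and further moves do not enlarge it. If $p\in T$, use Lemma 1 to continue the sequence until the weightings in $M_p$ are separated. By the claim, this removes $p$ from $T$. Since $W$ is noetherian, $T$ is empty after finitely many repetitions. ∎

## 3. Covers branched along a normal crossings divisor

In this section, $Y$ is a projective variety of dimension $n$ with an snc list $D_1,\dots,D_r$, whose support is $D$. Let $\pi:V\to Y$ be a finite surjective morphism from a normal variety, étale over $Y\setminus D$. Put $N=(\deg\pi)!$.

Let $p\in V$. Number the $D_i$ so that $D_1,\dots,D_s$ are those through $\pi(p)$, and extend their equations $y_1,\dots,y_s$ to a regular system of parameters $y_1,\dots,y_n$. Let $O\subset Q$ be the henselizations of $\mathcal O_{\pi(p)}\subset\mathcal O_p$. The group $\mu_N^s$ acts, by scaling the $x_i$, on the regular local ring
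$$C=O[x_1,\dots,x_s]/(x_1^N-y_1,\dots,x_s^N-y_s).$$

**Abhyankar's lemma** ([SGA1, XIII, 5.2–5.3]). *There is a subgroup $H\subset\mu_N^s$ such that $Q\cong C^H$ as $O$-algebras.*

The cited statement is that the fundamental group of $\operatorname{Spec}O[1/(y_1\cdots y_s)]$ is $\hat{\mathbb Z}(1)^s$, realized by extracting roots of the $y_i$. The form above follows because $Q$ is a normal domain, finite over $O$ of degree at most $\deg\pi$, and étale away from $D$. The same lemma is used implicitly in the last section of [AW].

**Proposition 4.** *Let a finite group $G$ act on $V$ over $Y$. There is a $G$-equivariant modification $W\to V$, with $W$ projective, and an snc list of $G$-invariant divisors on $W$ whose support is the preimage of $D$.*

*Proof.* For $m\in\{0,\dots,N\}^r$, let $I_m\subset\mathcal O_V$ be the ideal of the Weil divisor $\lceil\frac1N\sum m_i\pi^*D_i\rceil$. Its nonzero local sections are the functions $f$ with
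$$N\operatorname{div}(f)\ge\sum m_i\,\pi^*D_i .$$
Each $I_m$ is $G$-invariant. Blow up the product of all the $I_m$. Their inverse images define a list of $G$-invariant Cartier divisors whose support is the preimage of $D$. By Proposition 3 and the properties of moves, it suffices to show that this list is good.

Fix $p\in V$, put $R=\mathcal O_p$, and identify $Q$ with $C^H$. Write $x^m=\prod_{i\le s}x_i^{m_i}$, and define $y^m$ likewise. Étale maps preserve orders of vanishing, and $Q$ and $C$ are normal. Hence
$$I_mQ=\{f\in Q: f^N\in y^mQ\}=Q\cap x^mC. \tag{2}$$
Averaging over $H$ shows that $Q$ and the ideals (2) are spanned over $O$ by $H$-invariant monomials in the $x_i$. In particular, the maximal ideal of $Q$ is generated by invariant monomials together with $y_{s+1},\dots,y_n$.

Let $x^l$ be an invariant monomial with all exponents at most $N$, and put $l_i=0$ for $i>s$. By (2), $I_lQ=x^lQ$. Since $R\to Q$ is a faithfully flat map of local rings, $I_lR$ is generated by a single element $z_l$, and $z_l\in x^lQ^*$.

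Let $\Gamma$ be the group generated by $R^*$ and these $z_l$. Since $z_l^N\in y^lR^*$, the rank of $\Gamma/R^*$ is at most $s$.

Each $x_i^N$ is invariant, so every invariant monomial is a product of invariant monomials with exponents at most $N$. It therefore agrees with an element of $\Gamma\cap R$ up to a unit of $Q$. By faithful flatness again:

* the maximal ideal of $R$ is generated by elements of $\Gamma$ and $y_{s+1},\dots,y_n$, so $(R,\Gamma)$ is good;
* each $I_mR$ is generated by elements of $\Gamma$.

Let $q$ be a point of the blow-up lying over $p$. By $(*)$ and Lemma 2(b), the pair $(\mathcal O_q,\Gamma\mathcal O_q^*)$ is good. By $(*)$, the members of the list have local equations in $\Gamma$, and these include all the $z_l$. So $\Gamma_q=\Gamma\mathcal O_q^*$, and the list is good. ∎

## 4. Reduction to the case $G=1$

Assume the theorem for the trivial group. After blowing up $Z$, which is an equivariant operation, we may assume that $Z$ is the support of an effective Cartier divisor.

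The quotient map $X\to X/G$ is a finite, generically étale morphism of projective varieties. Choose a closed set $T\subsetneq X/G$ that contains the image of $Z$ and outside which this map is étale. The theorem for the trivial group gives a modification $Y\to X/G$, with $Y$ projective, such that the components of the preimage $D$ of $T$ form an snc list.

Let $V$ be the normalization of $Y$ in $k(X)$. Then $G$ acts on $V$ over $Y$, and $V\to X$ is an equivariant modification. The scheme $(Y\setminus D)\times_{X/G}X$ is finite and étale over $Y\setminus D$, so it is normal and coincides with the part of $V$ over $Y\setminus D$. Thus Proposition 4 applies.

We obtain an equivariant modification $\varphi:X_1\to X$, with $X_1$ nonsingular and projective, and an snc list of $G$-invariant divisors whose support contains $\varphi^{-1}(Z)$. The set $\varphi^{-1}(Z)$ is the support of an effective Cartier divisor. It is therefore a union of components of members of the list, and has normal crossings.

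Let $E$ be a component of $\varphi^{-1}(Z)$, lying in the member $A$. Since $A$ is invariant and nonsingular, $\bigcup_g gE$ is a union of connected components of $A$. It is therefore nonsingular, so $\varphi^{-1}(Z)$ is $G$-strict. ∎

## 5. The case $G=1$

We use induction on $n=\dim X$, the case $n=0$ being trivial. As before, we may assume that $Z$ is the support of an effective Cartier divisor.

Embed $X$ in a projective space with coordinates $\xi_0,\dots,\xi_M$, none vanishing identically on $X$, so that $Z\subset\{\xi_0=0\}$. Put $L=k(X)$ and $f_i=\xi_i/\xi_0\in L^*$. Choose a purely transcendental subfield $F=k(\mathbb P^{n-1})\subset L$.

### Step 1. Make the branch points rational

Let $t\in L$ be transcendental over $F$. The extension $L/F(t)$ defines a finite map from a normal curve to $\mathbb P^1_F$. Let $\Sigma(t)$ be the finite set of closed points of $\mathbb A^1_F$ that are branch points of this map or images of zeros or poles of the $f_i$.

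Suppose that the largest degree over $F$ of a point of $\Sigma(t)$ is $d>1$. Let $P$ be the minimal polynomial of such a point. Then
$$\Sigma(P(t))\subset P(\Sigma(t))\cup P(\{P'=0\}).$$
The map $P$ does not increase degrees of points, and it sends the chosen point to $0$. The zeros of $P'$ have degree less than $d$. So replacing $t$ by $P(t)$ lowers the number of points of degree $d$ and creates none of larger degree.

Repeating this, we may assume that $\Sigma(t)\cup\{\infty\}$ consists of distinct rational points $c_1,\dots,c_u\in\mathbb P^1(F)$.

### Step 2. Resolve the base

Let $V_0$ be the normalization in $L$ of $\mathbb P^{n-1}\times\mathbb P^1$, whose function field we identify with $F(t)$. Spreading out from the generic fibre gives a dense open set $S_0\subset\mathbb P^{n-1}$ with two properties:

* the $c_i$ are morphisms $S_0\to\mathbb P^1$ with disjoint graphs;
* if $U\subset S_0\times\mathbb P^1$ is the complement of these graphs, then $V_0$ is étale over $U$ and the $f_i$ are units on the preimage of $U$.

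Apply the induction hypothesis to the closure of the graph of $(c_1,\dots,c_u)$ in $\mathbb P^{n-1}\times(\mathbb P^1)^u$, with the preimage of $\mathbb P^{n-1}\setminus S_0$ as the closed subset. We obtain a modification $S\to\mathbb P^{n-1}$, with $S$ nonsingular and projective, such that the components $B_j$ of the preimage $B$ of $\mathbb P^{n-1}\setminus S_0$ form an snc list.

The $c_i$ are now morphisms $S\to\mathbb P^1$. Their graphs $\Delta_i\subset S\times\mathbb P^1$ are disjoint over $S\setminus B$.

### Step 3. Resolve the branch divisor

Blow up the ideal
$$\prod_{i<j}\bigl(\mathcal O(-\Delta_i)+\mathcal O(-\Delta_j)\bigr)$$
on $S\times\mathbb P^1$. We claim that the pullbacks of the $\Delta_i$ and the $B_j\times\mathbb P^1$ form a good list.

Let $q$ lie over $p\in S\times\mathbb P^1$, and put $R=\mathcal O_p$. If no $\Delta_i$ contains $p$, the list is snc at $q$. Otherwise consider only those $\Delta_i$ that contain $p$. Replacing $t$ and the $c_i$ by their reciprocals if necessary, these graphs have local equations $h_i=t-c_i$, with $c_i$ regular.

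Let $x_1,\dots,x_s$ be equations of the $B_j$ through the image of $p$. For $i\neq j$, the function $c_i-c_j$ vanishes only on $B$. It is therefore a unit times a monomial in $x_1,\dots,x_s$.

Every ideal $(h_i,h_j)\mathcal O_q$ is principal, so the $h_i$ are totally ordered by divisibility in $\mathcal O_q$. Number them so that each $h_i$ divides $h_1$ there. Let $\Gamma$ be generated by $R^*$ and $x_1,\dots,x_s,h_1$. These elements form part of a regular system of parameters, so $(R,\Gamma)$ is good.

Near $p$, perform the blow-up in two stages. First blow up the product of the ideals
$$(h_1,h_i)=(h_1,\ c_1-c_i),\qquad i\ne1,$$
which are generated by elements of $\Gamma$. Let $R_1$ be the local ring at the image of $q$. By $(*)$ and Lemma 2(b), the pair $(R_1,\Gamma R_1^*)$ is good.

By $(*)$, the ideal $(h_1,h_i)R_1$ has a generator $\gamma_i\in\Gamma$. In $\mathcal O_q$ this ideal is also generated by $h_i$. So $h_i/\gamma_i\in R_1$ is a unit in $\mathcal O_q$, and hence in $R_1$. Thus every $h_i$ lies in $\Gamma R_1^*$.

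The second stage blows up the remaining ideals $(h_i,h_j)$, which are now generated by elements of $\Gamma R_1^*$. By Lemma 2(b) again, $(\mathcal O_q,\Gamma\mathcal O_q^*)$ is good. Since $\Gamma\mathcal O_q^*$ contains all the $h_i$, it equals $\Gamma_q$. This proves the claim.

Proposition 3 now gives a modification $Y\to\mathbb P^{n-1}\times\mathbb P^1$, with $Y$ projective, and an snc list on $Y$ whose support $D$ is the complement of the preimage of $U$.

### Step 4. Resolve the cover and map it to $X$

Let $V$ be the normalization of $Y$ in $L$. Over $Y\setminus D$ it is the pullback of $V_0$. So it is étale there, and the $f_i$ are units there.

Proposition 4 gives a nonsingular projective variety $W$ with function field $L$, and an snc list outside whose support the $f_i$ are units. Replace the members by their irreducible components. The list is still snc, and each $\operatorname{div}(f_i/f_j)$ is now given by a weighting. Separate these weightings by Lemma 1. We obtain a nonsingular projective variety $X_1$ with an snc list.

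At each point of $X_1$, and for all $i,j$, one of $f_i/f_j$ and $f_j/f_i$ is regular. So at each point there is an index $j$ for which all the $f_i/f_j$ are regular. The birational map
$$\varphi=(f_0:\dots:f_M):X_1\dashrightarrow X$$
is therefore a morphism.

Outside the support of the list, all the $f_i$ are regular and $f_0=1$, so $\varphi$ maps this open set into $\{\xi_0\ne0\}$. Hence $\varphi^{-1}(Z)$ lies in the support of the list. Being the support of an effective Cartier divisor, it is a union of components of members. It is thus a normal crossings divisor with nonsingular components. This completes the induction and, by Section 4, the proof of the theorem. ∎
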